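\documentclass{article}
\usepackage{latexsym}
\usepackage{amsmath}
\usepackage{amsfonts}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{df}[thm]{Definition}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\R}{\mathcal{R}}

\begin{document}

\title{On To\"en's theorem on motives of Deligne-Mumford stacks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
To\"en proved that two categories of Chow motives, built from smooth and proper Deligne-Mumford stacks over a perfect field, are
equivalent to the category of Chow motives of varieties. We give a short proof, in which the harder equivalence is deduced from the easier
one by passing to the cyclotomic inertia stack and applying a linear form $\C \rightarrow \Q$. The same device computes the second motive of a
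stack in terms of the first theory, and shows exactly when the two motives are isomorphic.
\end{abstract}

\tableofcontents

\newpage

Gromov-Witten invariants come from correspondences between powers of a variety and the stacks $\overline{\M}_{g,n}$. In order to treat
these correspondences as morphisms, Behrend and Manin enlarged the category $\M$ of rational Chow motives to a category $\M^{DM}$ built on
smooth and proper Deligne-Mumford stacks, and asked how the two compare (\cite[\S 8]{bm}).

To\"en answered this question in \cite{t}. He also introduced a category $\M^{DM}_{\chi}$, based on the Chow rings $A^{*}_{\chi}$
with coefficients in the characters, which are the ones suited to Riemann-Roch. His main result is that both functors
$$\M \longrightarrow \M^{DM}, \qquad \M \longrightarrow \M^{DM}_{\chi}$$
are tensor equivalences (\cite[2.1, 3.4]{t}). A stack $F$ thus has two Chow motives, $h(F)$ and $h_{\chi}(F)$. The first is a direct
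factor of the second, and in general they differ. \\

The first equivalence takes a few lines, and the work lies in the second. In \cite{t} one covers $F$ by trivial gerbes
$Y_{i}\times BH_{i}$, constructed by noetherian induction so as to reach the whole inertia stack. One then inverts the direct image of $1$, and
computes $h_{\chi}(BH)$ by means of the Chern character isomorphism, Galois descent and a K\"unneth formula.

The proof given here has none of these steps. Let $J_{F}$ be the cyclotomic inertia stack of $F$. With complex coefficients,
and over the given base field, $\chi$-correspondences between $F$ and $F'$ are ordinary correspondences between $J_{F}$ and $J_{F'}$.
The first equivalence, applied to $J_{F}$, therefore factors the identity of $h_{\chi}(F)$ through a variety $Y$, with complex coefficients.
A linear form $\C \rightarrow \Q$ turns this into a rational factorization through finitely many copies of $Y$, and the theorem follows.
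By choosing the linear form with more care we also obtain a functorial isomorphism $h_{\chi}(F)\simeq h(J_{F})$ with rational coefficients. \\

Several ingredients come from earlier work. The argument of section 2 is To\"en's, and we repeat it in full. Over an algebraically closed field,
the comparison of $A^{*}_{\chi}$ with the inertia stack is \cite[3.6]{t}, where it serves to check two auxiliary lemmas. We prove the
form we need over any perfect field. The closest argument we know is that of Choudhury, Deshmukh and Hogadi (\cite[3.11]{cdh}). In characteristic zero,
they show that an analogue of $h_{\chi}(F)$ in Voevodsky's category is a Chow motive, by enlarging the base field and the
coefficients and passing to the inertia stack. That statement does not concern the composition of $\chi$-correspondences, and their comparison with $h_{\chi}(F)$ takes
To\"en's equivalence as an input. The stack $J_{F}$ is due to Abramovich, Graber and Vistoli (\cite[\S 3.1]{agv}), and it replaces the inertia stack in the
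$K$-theoretic work of Schadeck and Sala (\cite{sc,sa}). The compatible normal bases of cyclotomic fields which lie behind
Proposition \ref{formula} appear, for representation rings, in \cite[\S 3]{w}. \\

Section 1 contains the definitions. The two equivalences are proved in sections 2 and 3, and the two motives are compared at the end of
section 3. Section 4 gives examples. Apart from the foundations of stacks and of their intersection theory, we use two geometric theorems, both
already used in \cite{t}: the existence of finite covers by schemes, and de Jong's alterations. No result of \cite{t} is assumed. \\

\textit{Notations:} The field $k$ is perfect, of arbitrary characteristic. \emph{Varieties} and \emph{$DM$-stacks} are the schemes and the
Deligne-Mumford stacks which are smooth and proper over $k$. They need not be connected. Morphisms are taken up to $2$-isomorphism,
and $\mathcal{DM}$ is the resulting category. A \emph{covering} is a representable, finite and \'etale morphism. A \emph{local system} is a locally constant \'etale sheaf of
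$\Q$-vector spaces.

\section{Preliminaries on Chow rings with coefficients}

Let $G$ be a $DM$-stack, and $\K_{m}$ the \'etale sheaf associated with $U\mapsto K_{m}(U)$. For a local system $L$ on $G$ we put
$$A^{m}(G,L):=H^{m}(G_{et},\K_{m}\otimes L).$$
As $G$ is noetherian, cohomology commutes with direct sums, and so $A^{*}(G,L\otimes\C)=A^{*}(G,L)\otimes\C$.

The ring $A^{*}(G):=A^{*}(G,\Q)$ is the rational Chow ring of \cite{g,v}. It has functorial inverse and direct images, which satisfy
flat base change and the projection formula. A generically finite surjection $f$ of connected $DM$-stacks has a degree $d\in\Q_{>0}$, and $f_{*}1=d$.

These operations are defined on sheaves, and so they allow coefficients. Products come from $\K_{m}\otimes\K_{n}\rightarrow\K_{m+n}$. For
$g : G'\rightarrow G$, the maps
$$g^{*} : A^{*}(G,L)\longrightarrow A^{*}(G',g^{-1}L), \qquad g_{*} : A^{*}(G',g^{-1}L)\longrightarrow A^{*}(G,L)$$
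are obtained by tensoring with $L$ the inverse image $\K_{*}\rightarrow g_{*}\K_{*}$ and the direct image
$g_{*}\R_{G'}\rightarrow\R_{G}$. Here $\R$ is the Gersten resolution of $\K_{*}\otimes\Q$, whose terms stay acyclic after tensoring with a local system.

For a covering $u : J\rightarrow G$, we write $\Q^{J}:=u_{*}\Q$ for the local system of functions on the fibres of $u$.

\begin{lem}\label{cover}
There is a canonical isomorphism of graded rings $A^{*}(J)\simeq A^{*}(G,\Q^{J})$, with the following properties.
\begin{enumerate}
\item If $v : J'\rightarrow J$ is a morphism of coverings of $G$, then $v^{*}$ is induced by composing functions with $v$, and $v_{*}$ by summing them over the fibres of $v$.
\item If $\tilde{g} : G'\times_{G}J\rightarrow J$ is the base change of $g : G'\rightarrow G$, then $\tilde{g}^{*}$ and $\tilde{g}_{*}$ are the maps $g^{*}$ and $g_{*}$
with coefficients in $\Q^{J}$.
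\end{enumerate}
\end{lem}

\textit{Proof:} The functor $u_{*}$ is exact. So it suffices to see that the natural maps
$$\K_{*}\otimes\Q^{J}\longrightarrow u_{*}(\K_{*}\otimes\Q), \qquad \R_{G}\otimes\Q^{J}\longrightarrow u_{*}\R_{J}$$
are isomorphisms, the first one of rings, and that $(1)$ and $(2)$ hold for the morphisms of sheaves which define the operations.
All this is local on $G_{et}$, so we may assume that the coverings are finite sums of copies of the base. Then $v$ maps each copy
identically onto a copy, $\tilde{g}$ is a sum of copies of $g$, and the assertions are immediate. $\Box$ \\

We now recall the second theory. Let $F$ be a $DM$-stack. Call a group scheme \emph{cyclic} if it is \'etale locally isomorphic to some $\mu_{n}$, with $n$ invertible in $k$.
The stack $C_{F}$ (written $C_{F}^{t}$ in \cite{t}) classifies pairs $(s,c)$, with $s\in F(T)$ and $c\subset Aut_{T}(s)$ a cyclic subgroup scheme.
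Since $Aut_{T}(s)$ is unramified and separated over $T$, a homomorphism from a cyclic group scheme to $Aut_{T}(s)$ has an open and closed kernel,
and hence a cyclic image. In particular $f : F\rightarrow F'$ induces
$$Cf : C_{F}\longrightarrow C_{F'}, \qquad (s,c)\mapsto (f(s),f(c)).$$

The stack $C_{F}$ is again a $DM$-stack. Indeed, \'etale locally on its moduli space $F$ is a quotient $[U/H]$ of a smooth scheme by a finite group
(\cite[2.2.3]{av}). A cyclic subgroup scheme of the constant group $H$ is locally constant, so $C_{F}\times_{F}U$ is the sum of the fixed schemes $U^{c}$,
over the cyclic subgroups $c\subset H$ of order invertible in $k$. These are closed in $U$, and smooth by the condition on the order (\cite[3.4]{ed}).
Thus $C_{F}$ is smooth, and finite over $F$.

The characters of $c$ form a locally constant sheaf $\chi_{F}$ on $C_{F}$. Where $c$ has order $n$, let $\Lambda_{F}$ be the quotient of $\Q[\chi_{F}]$
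which is locally
$$\Q[t]/(t^{n}-1)\longrightarrow\Q[t]/(\Phi_{n}(t)),$$
with $t$ a generator of $\chi_{F}$ and $\Phi_{n}$ the cyclotomic polynomial. This is a local system of number fields.
The surjection $c\rightarrow f(c)$ gives an inclusion of character groups, and hence an extension of fields, together with its trace
$$Res : Cf^{-1}\Lambda_{F'}\longrightarrow\Lambda_{F}, \qquad Tr : \Lambda_{F}\longrightarrow Cf^{-1}\Lambda_{F'}.$$
The trace is the map called induction in \cite{t}, as is made explicit in \cite[\S 2]{t2}.

\begin{df}{(\cite{t})}
We put $A^{*}_{\chi}(F):=A^{*}(C_{F},\Lambda_{F})$. For a morphism $f$ of $DM$-stacks, the inverse and direct images on these rings are
$$f^{*}:=Res\circ (Cf)^{*}, \qquad f_{*}:=(Cf)_{*}\circ Tr.$$
\end{df}

For a variety $X$ we have $C_{X}=X$ and $\Lambda_{X}=\Q$, so both theories give $CH^{*}(X)_{\Q}$.

\section{The first equivalence}

Let $F$ and $F'$ be $DM$-stacks, and $F_{i}$ the connected components of $F$. The correspondences of degree $m$ from $F$ to $F'$ form the space
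$$S^{m}(F,F'):=\bigoplus_{i}A^{\dim F_{i}+m}(F_{i}\times F').$$
We compose them from right to left, by $y\circ x:=(p_{13})_{*}(p_{12}^{*}x\cdot p_{23}^{*}y)$. The identity is $Id_{F}=\Delta_{*}1$.
The category $\M^{DM}$ has objects $(F,e,m)$, with $e\in S^{0}(F,F)$ idempotent and $m\in\Z$, and
$$Hom((F,e,m),(F',e',m')):=e'\circ S^{m'-m}(F,F')\circ e.$$
Its tensor product is induced by the product of stacks. The contravariant functor $h$ sends $F$ to $(F,Id_{F},0)$, and
$f : F\rightarrow F'$ to $[f^{*}]:=(f,Id)_{*}1\in S^{0}(F',F)$. The objects for which $F$ is a variety form the full tensor subcategory $\M$.

\begin{thm}\label{first}
The inclusion $\M\rightarrow\M^{DM}$ is an equivalence of $\Q$-linear tensor categories.
\end{thm}

\textit{Proof:} Only essential surjectivity is in question. It rests on the following lemma.

\begin{lem}\label{retract}
For every $DM$-stack $G$ there are a variety $Y$ and correspondences $a\in S^{0}(G,Y)$ and $b\in S^{0}(Y,G)$ with $b\circ a=Id_{G}$.
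\end{lem}

\textit{Proof:} By taking sums we may assume $G$ connected. A noetherian Deligne-Mumford stack receives a finite surjection from a scheme (\cite[16.6]{lmb}).
Let $Z$ be a reduced irreducible component of such a scheme which dominates $G$. An integral proper $k$-scheme receives a generically finite surjection from an
integral, regular and projective one (\cite[4.1]{dj}), and the latter is smooth as $k$ is perfect. Applying this to $Z$, we get a connected variety $Y$ and a generically finite surjection
$f : Y\rightarrow G$, say of degree $d$.

Let $[f_{*}]\in S^{0}(Y,G)$ be the transpose of $[f^{*}]$. Base change and the projection formula give $[f_{*}]\circ x=(Id\times f)_{*}x$ for $x\in A^{*}(G\times Y)$. Hence
$$[f_{*}]\circ[f^{*}]=(f,f)_{*}1=\Delta_{*}f_{*}1=d\cdot Id_{G},$$
and we take $a=[f^{*}]$ and $b=d^{-1}[f_{*}]$. $\Box$ \\

Now let $(G,e,m)$ be any object, and take $Y$, $a$, $b$ as in the lemma. Then $a\circ e\circ b$ is idempotent, and $a\circ e$ and $e\circ b$ are mutually inverse isomorphisms
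\begin{equation}\label{iso}
(G,e,m)\simeq (Y,\,a\circ e\circ b,\,m).
\end{equation}
This proves the theorem. $\Box$

\section{The second equivalence}

Let $C_{i}$ be the connected components of $C_{F}$, and $D_{i}$ their inverse images in $C_{F\times F'}$. The $\chi$-correspondences of degree $m$ from $F$ to $F'$ form the space
$$S^{m}_{\chi}(F,F'):=\bigoplus_{i}A^{\dim C_{i}+m}(D_{i},\Lambda_{F\times F'})\subset A^{*}_{\chi}(F\times F').$$
(In \cite{t} the degree is prescribed, in both theories, by asking that $(p_{2})_{*}$ land in codimension $m$. We have written this out as a condition on the codimension
over each component, which is the reading that gives varieties their usual correspondences.) The identities, the composition, the tensor category $\M^{DM}_{\chi}$ and the
functor $h_{\chi}$ are defined by the formulas of section 2, with $A^{*}_{\chi}$ in place of $A^{*}$. Once more $\M$ is a full tensor subcategory.

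\begin{thm}\label{second}
The inclusion $\M\rightarrow\M^{DM}_{\chi}$ is an equivalence of $\Q$-linear tensor categories.
\end{thm}

\textit{Proof:} Let $F$ be a $DM$-stack. Choose an integer $N$, invertible in $k$, which is a multiple of the order of $c$ on every component of $C_{F}$.
The \emph{cyclotomic inertia stack} $J_{F}$ classifies pairs $(s,\alpha)$, with $s\in F(T)$ and
$$\alpha : \mu_{N,T}\longrightarrow Aut_{T}(s)$$
any homomorphism. Consider $u : J_{F}\rightarrow C_{F}$, $(s,\alpha)\mapsto (s,Im\,\alpha)$. Its fibre over $(s,c)$ is the sheaf of
surjections $\mu_{N}\rightarrow c$ or, by Cartier duality, of injections $\chi_{F}\rightarrow\Z/N$. Embed $\Z/N$ in $\C^{*}$ by $j\mapsto\exp(2\pi ij/N)$.
As the order of $c$ divides $N$, these injections are all the injective characters $\chi_{F}\rightarrow\C^{*}$, and they correspond to the ring homomorphisms $\Lambda_{F}\rightarrow\C$. Thus
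\begin{equation}\label{emb}
J_{F}\mbox{ is the covering of }C_{F}\mbox{ which classifies the embeddings }\sigma : \Lambda_{F}\rightarrow\C.
\end{equation}
In particular $J_{F}$ is a $DM$-stack. Replacing $N$ by $rN$, through the $r$-th power map $\mu_{rN}\rightarrow\mu_{N}$, changes neither $J_{F}$ nor the identification (\ref{emb}).
So we may use the same $N$ for any finite number of stacks, and $Jf(s,\alpha):=(f(s),f\circ\alpha)$ makes $J$ a functor. A homomorphism to a product is a pair of homomorphisms, and therefore
\begin{equation}\label{prod}
J_{F\times F'}=J_{F}\times J_{F'}.
\end{equation}
Clearly $J_{X}=X$ for a variety $X$.

\begin{lem}\label{comp}
There are isomorphisms of graded $\C$-algebras
$$\phi : A^{*}_{\chi}(F)\otimes\C\simeq A^{*}(J_{F})\otimes\C$$
which carry $f^{*}$ to $(Jf)^{*}$ and $f_{*}$ to $(Jf)_{*}$, and which are the identity for varieties. They induce isomorphisms
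$$\phi : S^{m}_{\chi}(F,F')\otimes\C\simeq S^{m}(J_{F},J_{F'})\otimes\C$$
which preserve composition and identities, and send $[f^{*}]$ to $[(Jf)^{*}]$.
\end{lem}

\textit{Proof:} For a number field $K$, the map $x\otimes z\mapsto(\sigma\mapsto z\,\sigma(x))$ identifies $K\otimes\C$ with the algebra of complex functions on the set of embeddings
$K\rightarrow\C$. By (\ref{emb}), the same formula gives an isomorphism of sheaves of algebras
$$\Lambda_{F}\otimes\C\simeq\Q^{J_{F}}\otimes\C.$$
We define $\phi$ by applying $A^{*}(C_{F},-)$ and Lemma \ref{cover}.

Let $f : F\rightarrow F'$, put $g=Cf$, and factor $Jf$ as
$$J_{F}\stackrel{v}{\longrightarrow}C_{F}\times_{C_{F'}}J_{F'}\stackrel{\tilde{g}}{\longrightarrow}J_{F'}.$$
At a geometric point $(s,c)$ of $C_{F}$, let $K'\subset K$ be the stalks of $g^{-1}\Lambda_{F'}$ and $\Lambda_{F}$. The map $v$ composes $\mu_{N}\rightarrow c$ with $c\rightarrow f(c)$,
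so in terms of (\ref{emb}) it restricts embeddings from $K$ to $K'$. For $x'\in K'$, $x\in K$, and embeddings $\sigma$ of $K$ and $\tau$ of $K'$, we therefore have
$$\sigma(Res\,x')=v(\sigma)(x'), \qquad \tau(Tr\,x)=\sum_{v(\sigma)=\tau}\sigma(x).$$
By \ref{cover} $(1)$, these formulas say that $Res$ becomes $v^{*}$ and $Tr$ becomes $v_{*}$. By \ref{cover} $(2)$, $g^{*}$ and $g_{*}$ become $\tilde{g}^{*}$ and $\tilde{g}_{*}$.
Hence $f^{*}$ becomes $v^{*}\tilde{g}^{*}=(Jf)^{*}$, and $f_{*}$ becomes $\tilde{g}_{*}v_{*}=(Jf)_{*}$.

By (\ref{prod}), $J$ preserves projections, diagonals and graphs. So $\phi$ preserves composition and identities, and sends $[f^{*}]$ to $[(Jf)^{*}]$. Finally, the inverse image of $D_{i}$ in
$J_{F}\times J_{F'}$ is $u^{-1}(C_{i})\times J_{F'}$, and $u^{-1}(C_{i})$ has pure dimension $\dim C_{i}$ because $u$ is \'etale. So $\phi$ matches the degrees of correspondences. $\Box$ \\

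Apply Lemma \ref{retract} to $G=J_{F}$. As $J_{Y}=Y$, we can write the resulting correspondences as finite sums
$$a=\phi\Big(\sum_{i=1}^{r}a_{i}\otimes z_{i}\Big), \qquad b=\phi\Big(\sum_{j}b_{j}\otimes w_{j}\Big),$$
with $a_{i}\in S^{0}_{\chi}(F,Y)$, $b_{j}\in S^{0}_{\chi}(Y,F)$ and $z_{i},w_{j}\in\C$. By Lemma \ref{comp}, the relation $b\circ a=Id$ reads
$$\sum_{i,j}(b_{j}\circ a_{i})\otimes z_{i}w_{j}=Id_{F}\otimes 1 \quad\mbox{in } S^{0}_{\chi}(F,F)\otimes\C.$$
Choose a $\Q$-linear form $\lambda : \C\rightarrow\Q$ with $\lambda(1)=1$, and apply it to the second factor. With $b'_{i}:=\sum_{j}\lambda(z_{i}w_{j})\,b_{j}$, we get
$$\sum_{i=1}^{r}b'_{i}\circ a_{i}=Id_{F} \quad\mbox{in } S^{0}_{\chi}(F,F).$$
Let $X$ be the disjoint union of $r$ copies of $Y$. The families $(a_{i})$ and $(b'_{i})$ are elements $a'\in S^{0}_{\chi}(F,X)$ and $b'\in S^{0}_{\chi}(X,F)$ with $b'\circ a'=Id_{F}$.
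As in (\ref{iso}), every object $(F,e,m)$ is then isomorphic to $(X,\,a'\circ e\circ b',\,m)$, which lies in $\M$. This proves the theorem. $\Box$ \\

\textit{Remark:} The proof of Lemma \ref{comp} uses only the definitions of the operations on $A^{*}_{\chi}$. So the identities which make $\M^{DM}_{\chi}$ a tensor category and $h_{\chi}$ a functor
also follow, through $\phi$, from the same identities for $A^{*}$. \\

By the two theorems we may regard $h$ and $h_{\chi}$ as functors $\mathcal{DM}^{o}\rightarrow\M$. To compare them it suffices to choose $\lambda$ well.

\begin{prop}\label{formula}
There is an isomorphism $h_{\chi}(F)\simeq h(J_{F})$ in $\M$, functorial in $F$.
\end{prop}

\textit{Proof:} Let $E\subset\C$ be the union of the cyclotomic fields, and $\Gamma$ its Galois group over $\Q$. By the normal basis theorem each cyclotomic field is the regular
representation of a finite abelian group. Hence $E$ is a direct sum of pairwise non-isomorphic simple $\Q[\Gamma]$-modules. Choose $\lambda : \C\rightarrow\Q$ nonzero on each of them, with $\lambda(1)=1$.
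Then $\lambda$ vanishes on no nonzero submodule of $E$.

Consider the morphism of local systems
$$\Lambda_{F}\longrightarrow\Q^{J_{F}}, \qquad x\mapsto(\sigma\mapsto\lambda(\sigma(x))).$$
If $x$ is a nonzero element of a stalk, the numbers $\sigma(x)$ span a nonzero submodule of $E$. So this morphism is injective, and it is bijective because the ranks agree.
The map which it induces on Chow groups is $\psi(x):=(Id\otimes\lambda)(\phi(x\otimes 1))$. Applying this to products, we obtain bijections
$$\psi : S^{m}_{\chi}(F,F')\simeq S^{m}(J_{F},J_{F'}).$$
As $\phi$ preserves composition and $\lambda$ is $\Q$-linear, we have $\psi(y\circ x)=\psi(y)\circ\psi(x)$ whenever $\phi(x)$ or $\phi(y)$ has rational coefficients.
By Lemma \ref{comp} this covers the correspondences between varieties, which $\psi$ fixes, and the classes $[f^{*}]$, which it sends to $[(Jf)^{*}]$. So $\psi$ gives bijections
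$$Hom(M,h_{\chi}(F))\simeq Hom(M,h(J_{F})),$$
natural in $M\in\M$ and in $F$. We conclude by the Yoneda lemma in $\M$. $\Box$

\begin{cor}
The motive $h(F)$ is a direct factor of $h_{\chi}(F)$, functorially in $F$. The two are isomorphic if and only if no geometric point of $F$ has a nontrivial
automorphism of order invertible in $k$.
\end{cor}

\textit{Proof:} The trivial homomorphism $\alpha$ gives a natural section of the projection $J_{F}\rightarrow F$, whence the first assertion. This section is an open and closed immersion,
and it is surjective exactly under the stated condition. If it is surjective, then $h(J_{F})=h(F)$. If not, $J_{F}$ has more connected components than $F$. The motives then differ, since the number of components of
a $DM$-stack $G$ is the dimension of $Hom(h(Spec\,k),h(G))=A^{0}(G)$. $\Box$

\section{Examples}

Proposition \ref{formula} reduces the computation of $h_{\chi}$ to that of $h$. We will use the formula $h([X/H])\simeq h(X)^{H}$, for a finite group $H$ acting on a variety $X$.
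It is (\ref{iso}) for the morphism $X\rightarrow[X/H]$, for which $a\circ b$ is the average of the graphs of the elements of $H$.

\begin{enumerate}

\item \textit{Quotients by finite groups} \\

Suppose that $k$ contains the $N$-th roots of unity, and choose a generator of $\mu_{N}$. Then $J_{[X/H]}=\coprod_{\gamma}[X^{\gamma}/Z_{\gamma}]$, where $\gamma$ runs through representatives of the
conjugacy classes of elements of order invertible in $k$, and $Z_{\gamma}$ is the centralizer. Hence
$$h_{\chi}([X/H])\simeq\bigoplus_{\gamma}h(X^{\gamma})^{Z_{\gamma}}.$$
This is the first formula of \cite[\S 4]{t}, indexed by elements instead of cyclic subgroups.

\item \textit{The constant group of order three} \\

Let $k=\Q$ and $H=\Z/3$. Then $J_{BH}=Z\times BH$, where
$$Z=\underline{Hom}(\mu_{3},\Z/3)=Spec\,\Q\sqcup Spec\,\Q(\zeta_{3}).$$
So $h_{\chi}(BH)$ is the Artin motive $h(Z)$, while $h(BH)$ is the unit motive. Counting the components of $Z$ and of $Z\times Z$, we find
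$$\dim A^{0}_{\chi}(BH)=2, \qquad \dim A^{0}_{\chi}(BH\times BH)=5.$$
Thus the K\"unneth map is not surjective here, and $h_{\chi}(BH)$ is not a sum of unit motives. The last step of the original proof (\cite[3.8]{t}) should therefore be read
with enough roots of unity in $k$. The proof of Theorem \ref{second} needs no such hypothesis.

\item \textit{The group $\mu_{3}$} \\

Suppose that $3$ is invertible in $k$, and let $F=B\mu_{3}$. Then $J_{F}$ consists of three copies of $F$, and $h_{\chi}(F)$ is the sum of three unit motives. As rings, however,
$$A^{0}_{\chi}(F)=\Q\times\Q(\zeta_{3}), \qquad A^{0}(J_{F})=\Q^{3}.$$
So Lemma \ref{comp} does require an extension of the coefficients, and the isomorphism of Proposition \ref{formula} cannot in general respect the algebra structures given by the diagonals.

\end{enumerate}

\begin{thebibliography}{99}

\bibitem{agv} D. Abramovich, T. Graber, A. Vistoli, \textit{Gromov-Witten theory of Deligne-Mumford stacks}, Amer. J. Math. 130 (2008), 1337--1398.

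\bibitem{av} D. Abramovich, A. Vistoli, \textit{Compactifying the space of stable maps}, J. Amer. Math. Soc. 15 (2002), 27--75.

\bibitem{bm} K. Behrend, Yu. Manin, \textit{Stacks of stable maps and Gromov-Witten invariants}, Duke Math. J. 85 (1996), 1--60.

\bibitem{cdh} U. Choudhury, N. Deshmukh, A. Hogadi, \textit{A motivic Riemann-Roch theorem for Deligne-Mumford stacks}, arXiv:2412.05071.

\bibitem{ed} B. Edixhoven, \textit{N\'eron models and tame ramification}, Compositio Math. 81 (1992), 291--306.

\bibitem{g} H. Gillet, \textit{Intersection theory on algebraic stacks and $Q$-varieties}, J. Pure Appl. Algebra 34 (1984), 193--240.

\bibitem{dj} A. J. de Jong, \textit{Smoothness, semi-stability and alterations}, Publ. Math. IH\'ES 83 (1996), 51--93.

\bibitem{lmb} G. Laumon, L. Moret-Bailly, \textit{Champs alg\'ebriques}, Springer, 2000.

\bibitem{sa} F. Sala, \textit{Decomposition theorems for the $K$-theory of algebraic stacks}, thesis, Scuola Normale Superiore, Pisa, 2023--2024.

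\bibitem{sc} L. Schadeck, \textit{On the $K$-theory of tame Artin stacks}, thesis, Scuola Normale Superiore, Pisa, 2019.

\bibitem{t} B. To\"en, \textit{On motives for Deligne-Mumford stacks}, arXiv:math/0006160.

\bibitem{t2} B. To\"en, \textit{Notes sur la $G$-th\'eorie rationnelle des champs de Deligne-Mumford}, arXiv:math/9912172.

\bibitem{v} A. Vistoli, \textit{Intersection theory on algebraic stacks and on their moduli spaces}, Invent. Math. 97 (1989), 613--670.

\bibitem{w} C. Wimmer, \textit{Rational extensions of the representation ring global functor and a splitting of global equivariant $K$-theory}, arXiv:1801.06918.

\end{thebibliography}

\end{document}
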